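\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vac}{\lvert 0\rangle}
\newcommand{\no}[1]{{:}#1{:}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}

\title{Quantum instability of the Cauchy horizon\\ in the Sine--Gordon model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the massless Sine--Gordon model with $\beta^2<4\pi$ on a two-dimensional Reissner--Nordstr\"om--de~Sitter black hole, non-perturbatively and with a constant coupling $\lambda$ of arbitrary size. We prove that for all $\lambda$ outside a discrete set, the expected stress tensor behaves as $C(\lambda)/(\kappa_-V_-)^2$ at the Cauchy horizon $V_-=0$. The coefficient $C$ is real-analytic and is the same for all initial states of finite energy. If the inner and cosmological surface gravities differ, $C$ has only isolated zeros. If they agree, the leading divergence is known to cancel for conformal fields, and we show that the interaction restores it for all $\beta$ outside a discrete set. The Cauchy horizon of every subextremal black hole in this family is thus unstable for generic $\beta$ and $\lambda$.
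\end{abstract}

\section{Introduction}

The two-dimensional Reissner--Nordstr\"om--de~Sitter (RNdS) spacetime has the metric
\begin{equation}
\label{metric}
\mathrm{d}s^2=-f\dd t^2+f^{-1}\dd r^2\,,\qquad f(r)=1-\frac{2M}{r}+\frac{Q^2}{r^2}-\frac{\Lambda r^2}{3}\,,
\end{equation}
with $M,Q^2,\Lambda>0$. It is subextremal if $f$ has three simple positive zeros $r_-<r_+<r_c$. These are the Cauchy, event and cosmological horizons, with surface gravities $\kappa_i=|f'(r_i)|/2$. Initial data do not determine a field beyond the Cauchy horizon, and strong cosmic censorship asks that fields become singular there. In four dimensions, numerical results indicate that classical fields are not singular enough when the black hole is nearly extremal~\cite{cardoso}. This has renewed interest in the question whether quantum fields are.

For conformal fields in two dimensions, conservation and the trace anomaly suffice to answer it. Following Birrell and Davies~\cite{bd}, Markovi\'c and Poisson~\cite{mp} showed that the stress tensor diverges at the Cauchy horizon in every state that is regular at the other two horizons, with the exception of the black holes with $\kappa_-=\kappa_c$. For the free Klein--Gordon field in four dimensions, Hollands, Wald and Zahn~\cite{hwz} found a quadratic divergence with a state-independent coefficient, and Hintz and Klein~\cite{hk} extended the proof of state independence. The evidence that this coefficient is non-zero is numerical~\cite{hwz,hkz}; see also~\cite{cpt} for massive fields. Interacting theories have been discussed using holography~\cite{et} and general structural arguments~\cite{sm}. However, we know of no proof, in any dimension, for a theory that is neither free nor conformal. In such a theory the trace of the stress tensor is an operator, so the conservation law does not determine the flux, and there is no mode expansion either.

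Here we solve this problem for the Sine--Gordon model, with action
\begin{equation}
\label{action}
\int\Bigl[-\tfrac12\nabla^\mu\phi\nabla_\mu\phi+2\lambda\cos(\beta\phi)\Bigr]\sqrt{-g}\dd^2x\,,\qquad 0<\beta^2<4\pi\,.
\end{equation}
In this regime, the Cauchy determinant estimate used by Fr\"ohlich in the Euclidean theory~\cite{froehlich} also gives convergence of the Lorentzian series for the S matrix. This was shown in Minkowski spacetime by Bahns and Rejzner~\cite{br} and Bahns, Fredenhagen and Rejzner~\cite{bfr}, and in de~Sitter spacetime by Cadamuro, Fr\"ob and Moreira Ferrera~\cite{cfm}. These results concern compactly supported couplings. To reach the Cauchy horizon, one has to control the interaction over an infinite Killing time.

To state our result, let $v$ be the advanced time, which tends to $+\infty$ at the Cauchy horizon. Let $U$ be the Kruskal coordinate of the event horizon, which is positive inside the black hole. Initial data are given on a light cone with vertex in the exterior, by any state $\rho$ of finite energy (Sec.~\ref{sec:fock}). For every subextremal RNdS spacetime and every $0<\beta^2<4\pi$, we prove that there exist a real-analytic function $C\colon\R\to\R$ and a closed discrete set $\cE\subset\R\setminus\{0\}$ with the following properties.
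\begin{enumerate}
\item[(a)] For each $\lambda\in\R\setminus\cE$ there is a $\gamma>0$ such that, for all $\rho$, all $U_0>0$ and all $w\in C_c^\infty(\R)$,
\begin{equation}
\label{main}
\int\bigl\langle T_{vv}(U_0,v)\bigr\rangle_\rho\,w(v-s)\dd v=C(\lambda)\int w(v)\dd v+\mathcal{O}(\ee^{-\gamma s})\qquad(s\to\infty)\,.
\end{equation}
\item[(b)] We have $C(0)=(\kappa_c^2-\kappa_-^2)/(48\pi)$. Hence the zeros of $C$ are isolated if $\kappa_-\ne\kappa_c$.
\item[(c)] If $\kappa_-=\kappa_c$, then $C''(0)\neq0$ for all $\beta^2$ outside a discrete subset of $(0,4\pi)$. For these $\beta$, the zeros of $C$ are again isolated.
\end{enumerate}
The coordinate $V_-=-\ee^{-\kappa_-v}$ is regular across the Cauchy horizon, and~\eqref{main} is the smeared form of
\begin{equation}
\langle T_{V_-V_-}\rangle_\rho\sim\frac{C(\lambda)}{\kappa_-^2V_-^2}\qquad(V_-\to0^-)\,.
\end{equation}
In cases (b) and (c), the stress tensor therefore fails to be locally integrable at the Cauchy horizon in every such state, for all $\lambda$ outside a discrete set. No smallness of $\lambda$ is assumed. Part (c) shows that the exception of Markovi\'c and Poisson does not survive the interaction.

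We proceed as follows. Sec.~\ref{sec:free} sets up the free theory and recalls a norm bound for vertex operators due to Rehren~\cite{rehren}. In Sec.~\ref{sec:smatrix} we combine this bound with Young integration along a null direction, which gives convergence of the S matrix in operator norm, and we define the interacting stress tensor. In Sec.~\ref{sec:late} we show that the redshift at the two outer horizons drives all states to a single stationary one. In Sec.~\ref{sec:flux} we follow this state through the interior and prove (a)--(c). Two technical steps are deferred to the appendices.

\section{Free massless scalar field on RNdS}
\label{sec:free}

\subsection{The spacetime}

Let $\mathrm{d}r_*=\mathrm{d}r/f$ and $v=t+r_*$. In the exterior $r_+<r<r_c$ we set $U=-\ee^{-\kappa_+(t-r_*)}$ and $V=-\ee^{-\kappa_cv}$, so that
\begin{equation}
\label{kruskal}
\mathrm{d}s^2=-\Omega\dd U\dd V\,,\qquad\Omega=\frac{f}{\kappa_+\kappa_cUV}\,,\qquad2r_*=\frac{\ln|U|}{\kappa_+}-\frac{\ln|V|}{\kappa_c}\,.
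\end{equation}
For some $\delta_0>0$, the functions $r$ and $\Omega>0$ extend smoothly to
\begin{equation}
\mathscr{M}=\{V<0\}\cup\{U<0,\ V<\delta_0|U|^{\kappa_c/\kappa_+}\}\,.
\end{equation}
The black hole interior is $\{U>0,V<0\}$. The line $V=0$ is the cosmological horizon for $U<0$ and the Cauchy horizon for $U>0$. The Killing flow is the dilation
\begin{equation}
\varphi_t(U,V)=(a_tU,b_tV)\,,\qquad a_t=\ee^{-\kappa_+t}\,,\quad b_t=\ee^{-\kappa_ct}\,.
\end{equation}
We pose initial data on the boundary of $\{U>-1,V>-1\}$. Its vertex can be any point of the exterior, by the choice of additive constants in $t$ and $r_*$.

We write $\xi_2\prec\xi_1$ if $U_2<U_1$ and $V_2<V_1$. A rectangle $O=I\times J$ is a product of bounded open intervals in $U$ and $V$, and $|O|=|I||J|$. Boundary lines are ignored when we form unions and differences of rectangles. The letter $c$ denotes constants that may change from line to line, and those that depend on $\lambda$ are locally uniform in $\lambda$.

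\subsection{Fock representation and symmetries}
\label{sec:fock}

The free field depends only on the conformal structure. As in~\cite{cfm}, we can therefore quantize it on the cylinder, where the zero mode causes no infrared problem. The null coordinates $x,y$ of the cylinder are given by $U=\tan(x/2)$ and $V=\tan(y/2)$, and $\vartheta=y=-x$ is the angle on the time-zero circle. Since the action~\eqref{action} is periodic, we identify $\phi$ with $\phi+2\pi/\beta$ and take
\begin{equation}
\cH=L^2\bigl(\R/\tfrac{2\pi}{\beta}\mathbb{Z}\bigr)\otimes\mathcal{F}\otimes\mathcal{F}\,,
\end{equation}
with $\mathcal{F}$ the Fock space of the non-zero modes of one chirality. The Weyl operators are $W(k,l)=\exp\ii[\phi(k)+\dot\phi(l)]$, for real $k,l\in C^\infty(S^1)$ with $\int k\in\beta\mathbb{Z}$. In terms of the currents $j_\pm=(\dot\phi\pm\phi')/2$, we set
\begin{equation}
H=1+\int\bigl(\no{j_+^2}+\no{j_-^2}\bigr)\dd\vartheta\,.
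\end{equation}
This operator has compact inverse. We denote its ground state by $\vac$ and the associated expectation by $\omega_0$.

A state of finite energy is a density matrix $\rho$ with $\Tr\rho H<\infty$. Since $U$ and $V$ are regular coordinates at the event and cosmological horizons, this condition expresses regularity of the data across them. It holds for a dense set of vector states, including $\omega_0$, which gives the data of the Unruh state.

Let $\fA(O)$ be the von Neumann algebra generated by the $\ee^{\ii\phi(F)}$, where $F$ is a real test function supported in $O$ with $\int F\in\beta\mathbb{Z}$. We use the following standard facts~\cite{bmt,bsm,agt}.
\begin{itemize}
\item The algebras of spacelike separated rectangles commute, and $\vac$ is cyclic for each $\fA(O)$. The algebra of $(-\ell,\ell)^2$ is generated by the $W(k,l)$ supported in $|\vartheta|<2\arctan\ell$.
\item Let $w\partial_V$ be a real vector field that is smooth on the compactified line. Then the operator $\bar T(w)=\int w\,\no{(\partial_V\phi)^2}\dd V$ is essentially self-adjoint on $D(H)$, satisfies $\|\bar T(w)\Psi\|\le c\|w\|_{C^3}\|H\Psi\|$, and implements the flow of $w\partial_V$.
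\item We have $\bar T(w)=\int\hat w\,\no{j_+^2}\dd\vartheta$ with $\hat w=2w/(1+V^2)$. If $\supp w\subset J$, this operator is affiliated with $\fA(I\times J)$. The corresponding statements hold for $T(w)$, which is built from $U$ and $j_-$.
\item The M\"obius transformations of $U$ and of $V$ are implemented separately, by unitaries that preserve $\vac$ and $D(H^{1/2})$.
\end{itemize}

Let $D_t$ implement $\varphi_t$, and set $\alpha_t(A)=D_tAD_t^*$. The group $D_t$ rescales the two null momenta, whose joint kernel is spanned by $\vac$. Hence it converges weakly to the projection onto $\vac$. For $A\in\fA(O)$ and $X,Y$ in an algebra that is spacelike to all $\varphi_tO$ with $t\geq0$, we have $\omega_0(X\alpha_t(A)Y)=\langle0|XYD_tA\vac$. By cyclicity it follows that
\begin{equation}
\label{mixing}
\alpha_t(A)\to\omega_0(A)\,1\quad\text{weakly as }t\to\infty\,.
\end{equation}

We also need the sum-of-squares identity that underlies quantum energy inequalities~\cite{fewster}. For real $\chi\in C^\infty(S^1)$ and $e_n=\ee^{\ii n\vartheta}/\sqrt{2\pi}$, normal ordering and Parseval's identity give
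\begin{equation}
\label{squares}
0\le E^\pm_\chi\equiv j_\pm(\chi e_0)^2+2\sum_{n\ge1}j_\pm(\chi e_{\pm n})^*j_\pm(\chi e_{\pm n})=\int\chi^2\no{j_\pm^2}\dd\vartheta+c_\chi
\end{equation}
as forms on $D(H^{1/2})$. The constant $c_\chi=\omega_0(E^\pm_\chi)$ is finite because the Fourier coefficients of $\chi$ decay rapidly, and $c_1=0$.

\subsection{Vertex operators}

We set
\begin{equation}
h=\frac{\beta^2}{8\pi}\in\bigl(0,\tfrac12\bigr)\,,\qquad p=1-h\in\bigl(\tfrac12,1\bigr)\,.
\end{equation}
The vertex operators $\cV_\pm=\no{\ee^{\pm\ii\beta\phi}}$ are primary fields of weights $(h,h)$. We normalize them such that $\cV=\cV_++\cV_-$ satisfies
\begin{equation}
\label{twopoint}
\omega_0\bigl(\cV(\xi_1)\cV(\xi_2)\bigr)=2\,(\ii U_{12}+0)^{-2h}(\ii V_{12}+0)^{-2h}\,,
\end{equation}
where $U_{12}=U_1-U_2$ and $V_{12}=V_1-V_2$. We write $\cV(g)=\int g\,\cV\dd U\dd V$. Primarity means that the implemented diffeomorphisms transform $g$ as a density of weight $p$ in each variable~\cite{agt}. In infinitesimal form,
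\begin{equation}
\label{primary}
\ii[\bar T(w),\cV(g)]=-\cV(\delta_wg)\,,\qquad\delta_wg=w\,\partial_Vg+p\,w'g\,.
\end{equation}

We now show that $\cV(g)$ is bounded, with a bound that scales correctly. On each eigenspace of $\dot\phi(1)$, the field $\cV_+$ equals $[x'(U)y'(V)]^hE_\alpha(x)\otimes E_\alpha(y)$, up to a shift of the eigenvalue and phases depending on $x$ and $y$ separately. Here $\alpha^2=2h<1$, and $E_\alpha$ is the normal-ordered exponential of the non-zero modes, with
\[
E_\alpha(x)E_{\alpha'}(x')=(1-\ee^{\ii(x'-x)})^{\alpha\alpha'}\no{E_\alpha(x)E_{\alpha'}(x')}\,,\qquad E_\alpha^*=E_{-\alpha}\,.
\]
For $\alpha=1$ we have the operator form of the Cauchy determinant formula, namely the anticommutation relation
\begin{equation}
E_{-1}(x')E_1(x)+\ee^{\ii(x'-x)}E_1(x)E_{-1}(x')=2\pi\delta(x-x')\,.
\end{equation}
It implies $\|E_1(g)\|^2\le2\pi\|g\|_2^2$. For $\alpha<1$, a rotation of the two sets of oscillators turns $E_\alpha(x)\otimes E_{\sqrt{1-\alpha^2}}(x)$ into $E_1(x)\otimes1$. Taking the vacuum expectation value in the second factor shows that the same bound holds for $E_\alpha$. This argument is Rehren's~\cite{rehren}; see also~\cite{cs}.

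It follows that $\|\cV(g_1\otimes g_2)\|\le c\|g_1\|_2\|g_2\|_2$ on any fixed rectangle. In particular, $\cV$ can be smeared with indicator functions, and covariance extends to them by continuity. Independent translations and dilations of $U$ and $V$ then give $\|\cV(1_O)\|=c|O|^p$ for all $O$. If $g$ is smooth near $\bar O$, the fundamental theorem of calculus in both variables writes $g1_O$ as a superposition of indicator functions of subrectangles. We thus obtain
\begin{equation}
\label{vertexbound}
\|\cV(g1_O)\|\le c\|g\|_O\,,\qquad\|g\|_O\equiv|O|^p\sum_{i,j=0}^1|I|^i|J|^j\sup_O|\partial_U^i\partial_V^jg|\,.
\end{equation}
For $O'\subset O$ we have $\|g\|_{O'}\le(|O'|/|O|)^p\|g\|_O$. Finally, $\cV(g1_O)\in\fA(O)$. Indeed, since~\eqref{twopoint} is locally integrable, this operator and its adjoint are strong limits on coherent vectors of integrals of mollified exponentials, which lie in $\fA(O)$.

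\section{The S matrix and the stress tensor}
\label{sec:smatrix}

\subsection{Norm convergent series for the S matrix}

Let $g$ be a finite sum of functions of the form considered in~\eqref{vertexbound}, and let $J$ be an interval containing its support in $V$. We will show that the Bogoliubov series for $S(g)=\mathcal{T}\exp[\ii\cV(g)]$ converges in operator norm.

If $V_1>V_2$, then $\xi_1$ is not in the past of $\xi_2$. Time ordering can thus be replaced by ordering in $V$, and the terms of the series are iterated integrals of
\begin{equation}
\cX(\Delta)=\cV(g1_{\R\times\Delta})\,,\qquad\|\cX(\Delta)\|\le m\,(|\Delta|/|J|)^p\,,
\end{equation}
where $\Delta$ runs over the subintervals of $J$. The bound follows from~\eqref{vertexbound}, and for a single rectangle $O=I\times J$ we can take $m=c\|g\|_O$.

We use the following result on Young integrals~\cite{young}, \cite[Thm.~2.2.1]{lyons}. Let $\cX$ be an additive function of intervals with values in a Banach algebra, and assume this bound with $p>1/2$. Then, for partitions $\Delta_1<\Delta_2<\cdots$ of $J$ with mesh tending to zero, the limits
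\begin{equation}
\label{young}
\cX_k(J)=\lim\sum_{i_1>\dots>i_k}\cX(\Delta_{i_1})\cdots\cX(\Delta_{i_k})\,,\qquad\|\cX_k(J)\|\le\frac{(cm)^k}{\Gamma(1+kp)}\,,
\end{equation}
exist in norm, with $c$ depending only on $p$. The series $\sum_k\ii^k\cX_k$ is multiplicative under concatenation of intervals.

We define $S(g)=\sum_k\ii^k\cX_k(J)$. This agrees term by term with the usual series. Namely, matrix elements of time-ordered products between coherent vectors are absolutely integrable by the Cauchy determinant estimate~\cite{br}, \cite[Sec.~3.1]{cfm}, so dominated convergence applies to~\eqref{young}.

By~\eqref{young}, the map $g\mapsto S(g1_O)$ is entire for the norm $\|\cdot\|_O$. On bounded sets its derivative $\mathrm{d}S$ is bounded and $\|S(g1_O)-1\|\le c\|g\|_O$. The factor belonging to $\Delta_i$ equals $1+\ii\cX(\Delta_i)+\mathcal{O}(|\Delta_i|^{2p})$, and $2p>1$. Hence
\begin{equation}
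\label{product}
S(g)=\lim\prod_i\bigl[1+\ii\cX(\Delta_i)\bigr]
\end{equation}
in norm, with later intervals on the left. This formula shows that $S(g1_O)\in\fA(O)$, that $S$ inherits the covariance of $\cV$, and that $S(g)^{-1}=S(\bar g)^*$. In particular, $S(g)$ is unitary for real $g$.

It also gives causal factorization. Let $E_1,E_2$ be disjoint finite unions of rectangles, such that no point of $E_2$ precedes a point of $E_1$. Then
\begin{equation}
\label{factor}
S(g1_{E_1\cup E_2})=S(g1_{E_2})\,S(g1_{E_1})\,.
\end{equation}
To see this, split each factor in~\eqref{product} into the factor for $E_2$ times the one for $E_1$, at a cost $\mathcal{O}(|\Delta_i|^{2p})$. For $j<i$, the part of $E_1$ over $\Delta_i$ is spacelike to the part of $E_2$ over $\Delta_j$. All factors for $E_1$ can therefore be moved to the right.

\subsection{Energy bounds}

We next show that the S matrix changes the energy only by a bounded amount. If $\supp w\subset J$, the flow of $w\partial_V$ preserves $O=I\times J$. Differentiating the covariance relation in norm and using~\eqref{primary}, we obtain
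\begin{equation}
\label{commT}
[\bar T(w),S(g1_O)]=\ii\dd S(g1_O)[1_O\,\delta_wg]\,,
\end{equation}
which is a bounded operator. If instead $w$ vanishes on $J$, the commutator vanishes.

The flow generated by $H$ does not preserve $O$. It turns $S(g1_O)$ into $S(g_s1_{O_s})$, where $g_s-g$ and the displacement of the edges of $O$ are of order $s$. Let $\hat O$ be the smallest rectangle containing $O$ and $O_s$. By~\eqref{factor}, $S(g1_{\hat O})$ differs from $S(g1_O)$ by at most four factors, which belong to rectangles of area $\mathcal{O}(|s|)$ and hence equal $1+\mathcal{O}(|s|^p)$. The same holds for $g_s$ and $O_s$, and $S(g_s1_{\hat O})-S(g1_{\hat O})=\mathcal{O}(|s|)$. Therefore $\|[\ee^{\ii sH},S(g1_O)]\|\le c\min(|s|^p,1)$.

On $D(H^{1/2})$ we have $H^{1/2}=c\int_\R(1-\cos sH)|s|^{-3/2}\dd s$. Since $p>1/2$, it follows that
\begin{equation}
\label{commH}
\bigl\|[H^{1/2},S(\lambda g1_O)^{\pm1}]\bigr\|\le c\,,
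\end{equation}
and that these commutators are entire in $\lambda$. The bound is uniform for all $O$ in a compact set near which $g$ is smooth.

\subsection{Interacting stress tensor}

Normal ordering with respect to the Hadamard parametrix of the metric~\eqref{kruskal} turns $2\cos(\beta\phi)$ into the scalar $\Omega^{-h}\cV$. Since $\sqrt{-g}=\Omega/2$, the interaction in~\eqref{action} is $\lambda\cV(G)$ with
\begin{equation}
G=\tfrac12\Omega^p\,.
\end{equation}
From now on we abbreviate $S(\lambda G1_E)$ by $S(E)$, and we allow $\lambda$ to be complex. The density $G$ is invariant under the Killing flow, so $\alpha_t(S(E))=S(\varphi_tE)$ and $\|G\|_{\varphi_tO}=\|G\|_O$.

By a partition of unity, it is enough to prove~\eqref{main} for real $w$ supported in $(0,1)$. For $s\ge0$, let $w_s\partial_V$ be the vector field $w(v-s)\partial_v$. It is supported in $J_s=(-b_s,-b_{s+1})$. The Bogoliubov formula dresses $\bar T(w_s)$, placed on the null line with coordinate $U$, with the interaction in its past:
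\begin{equation}
\label{Adef}
A(U,s)=S(P)^{-1}\,\bar T(w_s)\,S(P)\,,\qquad P=P(U,s)=(-1,U)\times(-1,-b_{s+1})\,.
\end{equation}
The renormalized stress tensor contains in addition the anomalous term $-\frac{1}{12\pi}\Omega^{1/2}\partial_V^2\Omega^{-1/2}$ in its $VV$ component~\cite{dfu}. Transforming this term to the coordinate $v$, we have
\begin{equation}
\label{Tvv}
\int T_{vv}(U,v)\,w(v-s)\dd v=A(U,s)+\int\left[\frac{\kappa_c^2}{48\pi}+\frac{2ff''-f'^2}{192\pi}\right]w(v-s)\dd v\,.
\end{equation}

In terms of the interacting vertex operator $\cV_\text{int}(k)=-\ii S^{-1}\mathrm{d}S[k]$, the commutator~\eqref{commT} gives
\begin{equation}
\label{ward}
A(U,s)=\bar T(w_s)-\lambda\,\cV_\text{int}\bigl(1_P\,\delta_{w_s}G\bigr)\,.
\end{equation}
The last term is bounded, so $A(U,s)$ has a finite expectation value in every state of finite energy. The identity~\eqref{ward} also confirms that~\eqref{Tvv} is the conserved stress tensor. Its derivative with respect to $U$ is the conservation law $\partial_UT_{VV}+\Omega\,\partial_V(\Omega^{-1}T_{UV})=0$, where $T_{UV}$ is the sum of $-p\lambda G\,\cV_\text{int}$ and the usual trace anomaly. The factor $p=1-\beta^2/(8\pi)$ agrees with the quantum correction found in flat spacetime~\cite{fc}.

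\section{Late-time behaviour of states}
\label{sec:late}

For classical waves, the redshift at a horizon~\cite{dr} makes the time evolution compact up to a decaying part~\cite{warnick}. We derive an analogue for the interacting quantum field. The argument follows the Lyapunov function approach to quasi-compactness of Markov operators~\cite{hennion,mt}, with $H$ as the Lyapunov function.

\subsection{Time evolution and redshift}

Fix $0<\delta<\min(1,\delta_0)$, and set
\begin{equation}
R=(-1,1)\times(-1,\delta)\,,\qquad L_t=\bigl[(-1,a_t)\times(-1,\delta b_t)\bigr]\setminus\varphi_tR\,.
\end{equation}
The set $L_t$ is the region between the initial cone and its translate by the Killing time $t$, cut off beyond the two outer horizons. It consists of two rectangles, and for bounded $t$ it stays in a compact subset of $\mathscr{M}$. The interacting time evolution is
\begin{equation}
\theta_t(A)=S(L_t)^{-1}\alpha_t(A)\,S(L_t)\,,\qquad t\geq0\,,
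\end{equation}
and it maps $\fA(R)$ into itself.

On $\fA(R)$ we have $\theta_t\theta_s=\theta_{t+s}$. Indeed,~\eqref{factor} gives $S(\varphi_tL_s)S(L_t)=S(E)S(L_{t+s})$ with $E=L_t\setminus L_{t+s}$. Every point of $E$ satisfies either $U>a_{t+s}$ and $V<-b_t$, or $V>\delta b_{t+s}$ and $U<-a_t$. Hence $E$ is spacelike to $\varphi_{t+s}R$, and $S(E)$ drops out.

The evolution $\theta_t$ is a similarity transformation, so it cannot have any compactness on all of $B(\cH)$. We first have to discard the radiation that has left $R$. With $R'=(-2,2)^2$, we construct in Appendix~\ref{app:reset} a normal, unital and completely positive map $\Phi\colon B(\cH)\to\fA(R')$ such that
\begin{equation}
\label{reset}
\Phi|_{\fA(R)}=\mathrm{id}\,,\qquad\Phi(H)\le T(w_*)+\bar T(w_*)+c
\end{equation}
for some $w_*\in C_c^\infty((-2,2))$. Here and below, such inequalities are meant as forms on $D(H^{1/2})$.

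The automorphism $\alpha_t$ replaces $w_*$ by $a_tw_*(\cdot/a_t)$ in $T$ and by $b_tw_*(\cdot/b_t)$ in $\bar T$. Both functions tend to zero uniformly, which is the redshift. We fix $t_0$ so large that $\varphi_{t_0}R'\subset R$ and that both functions satisfy $\hat w<1/4$ at $t=t_0$. Applying~\eqref{squares} with $\chi^2=1/4-\hat w$ gives
\begin{equation}
\alpha_{t_0}\Phi(H)\le\tfrac14H+c\,.
\end{equation}
We now define $\cK_\lambda=\theta_{t_0}\Phi$. This map takes values in $\fA(R)$ and agrees there with $\theta_{t_0}$. For real $\lambda$ it is completely positive, and~\eqref{commH} gives $S(L_{t_0})^*HS(L_{t_0})\le2H+c$. Therefore $\cK_\lambda(H)\le H/2+c$, and by iteration
\begin{equation}
\label{drift}
\cK_\lambda^n(H)\le H_n\equiv2^{-n}H+c\,,
\end{equation}
with $c$ independent of $n$.

Let $\cB$ be the Banach space of operators with norm $\|\rho\|_\cB=\|H^{1/2}\rho H^{1/2}\|_1$, and let $\cL_\lambda$ be the predual of $\cK_\lambda$. By~\eqref{commH} and~\eqref{reset}, $\cL_\lambda$ is an entire family of bounded operators on $\cB$, and it preserves the trace. We claim that for real $\lambda$ it is power bounded and has essential spectral radius at most $2^{-1/2}$.

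By~\eqref{drift}, the map $\Gamma_n(X)=H^{1/2}\cL_\lambda^n(H_n^{-1/2}XH_n^{-1/2})H^{1/2}$ is completely positive and does not increase the trace of positive operators. It is thus a contraction on the trace class. If we identify $\rho\in\cB$ with $X=H^{1/2}\rho H^{1/2}$, then $\cL_\lambda^n$ becomes
\begin{equation}
X\mapsto\Gamma_n\bigl((2^{-n/2}+F_n)X(2^{-n/2}+F_n)\bigr)\,,\qquad F_n=(2^{-n}+cH^{-1})^{1/2}-2^{-n/2}\,.
\end{equation}
The operators $F_n$ are compact and uniformly bounded, so the map $X\mapsto F_nXF_n$ is compact. The remaining terms have norm at most $c\,2^{-n/2}$. This proves the claim.

\subsection{Convergence to a stationary state}

Let $\cB_0\subset\cB$ be the subspace of traceless operators. We define $\cE$ as the set of real $\lambda$ for which $\cL_\lambda|_{\cB_0}$ has spectral radius $1$. By the claim just proved, this happens exactly if there is an eigenvalue of modulus $1$. We will show that $\cE$ is closed and discrete and does not contain $0$.

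For $\lambda=0$ we have $\cK_0^n=\alpha_{nt_0}\Phi$. By~\eqref{mixing}, $\Tr[(\cL_0^n\rho)A]\to0$ for all $\rho\in\cB_0$ and all bounded $A$. This excludes eigenvalues of modulus $1$, so $0\notin\cE$.

Now let $\lambda_0$ be any real number. The spectrum of $\cL_{\lambda_0}|_{\cB_0}$ on the unit circle consists of finitely many isolated eigenvalues of finite multiplicity. By analytic perturbation theory~\cite[Ch.~VII, \S1.3]{kato}, for $\lambda$ near $\lambda_0$ they continue to the eigenvalues $z_i$ of a holomorphic matrix $Z(\lambda)$, while the rest of the spectrum stays in a smaller disc. For real $\lambda$ all $|z_i|\le1$. Near $\lambda_0$, the set $\cE$ is therefore the zero set of the real-analytic function
\begin{equation}
\det\bigl(1-Z(\lambda)\otimes\overline{Z(\lambda)}\bigr)=\prod_{i,j}(1-z_i\bar z_j)\,.
\end{equation}
Hence $\cE$ is closed, and each of its accumulation points is an interior point. The set of accumulation points is then both open and closed in $\R$. As it does not contain $0$, it is empty.

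The operator $1-\cL_\lambda|_{\cB_0}$ is Fredholm of index zero in a connected complex neighbourhood of $\R$, and it is invertible at $\lambda=0$. With $\rho_*=\vac\langle0|$, the analytic Fredholm theorem shows that
\begin{equation}
\rho^\infty_\lambda=\rho_*+\bigl(1-\cL_\lambda|_{\cB_0}\bigr)^{-1}(\cL_\lambda\rho_*-\rho_*)
\end{equation}
is meromorphic there. It is a fixed point of $\cL_\lambda$ with trace $1$. For real $\lambda\notin\cE$ it equals $\lim_n\cL_\lambda^n\rho_*$, so by~\eqref{drift} its norm stays bounded as $\lambda$ approaches a point of $\cE$. There are thus no real poles, and $\rho_\lambda^\infty$ is holomorphic in a neighbourhood of $\R$.

Given a state $\rho$ of finite energy and $t=nt_0+t'$ with $0\le t'<t_0$, we set
\[
\rho_t=\cL_\lambda^n\bigl(D_{t'}^*S(L_{t'})\,\rho\,S(L_{t'})^{-1}D_{t'}\bigr)\,.
\]
The argument of $\cL_\lambda^n$ has trace $1$, and by~\eqref{commH} it is bounded in $\cB$ uniformly in $t'$. We conclude that
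\begin{equation}
\label{relax}
\Tr\rho\,\theta_t(A)=\Tr\rho_tA\quad\text{for }A\in\fA(R)\,,\qquad\|\rho_t-\rho_\lambda^\infty\|_\cB\le c\,\ee^{-\gamma t}\|\rho\|_\cB\,.
\end{equation}
The estimate holds with some $\gamma>0$, uniformly for $\lambda$ in a complex neighbourhood of any given point of $\R\setminus\cE$.

\section{The flux at the Cauchy horizon}
\label{sec:flux}

\subsection{Existence and universality of the limit}

The observable $A(U_0,s)$ is not the time translate of one fixed observable in $R$, because it depends on the interaction in an ever larger part of the interior. We will write it as a sum of such translates with exponentially decreasing norms.

First, for $0<U\le1$ and $s,t\geq0$ we have
\begin{equation}
\label{cov}
\theta_t\bigl(A(U,s)\bigr)=A(a_tU,s+t)\,.
\end{equation}
Indeed,~\eqref{factor} gives $S(\varphi_tP(U,s))S(L_t)=S(E)S(P(a_tU,s+t))$ with $E=L_t\setminus P(a_tU,s+t)$. Every point of $E$ has $V<-b_t$ or $V>-b_{s+t+1}$, so $S(E)$ commutes with $\bar T(w_{s+t})$.

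Second, we estimate the interaction near the horizons. For $k\ge0$, let $I_k=(\ee^{\kappa_+k},\ee^{\kappa_+(k+1)})$. On $\pm I_k\times J_0$ we have $k<2r_*<k+2$. Hence $|f|\le c\,\ee^{-\kappa_-k}$ for the upper sign and $|f|\le c\,\ee^{-\kappa_ck}$ for the lower one. On functions of $r$, both $U\partial_U$ and $V\partial_V$ act as constant multiples of $f\partial_r$, and $f\partial_r|f|^p=pf'|f|^p$. Since $G$ is a constant multiple of $|f|^p|UV|^{-p}$, it follows that
\begin{equation}
\label{cells}
\begin{split}
\|G\|_{I_k\times J_0}&\le c\,\ee^{-p\kappa_-k}\,,\qquad\|G\|_{-I_k\times J_0}\le c\,\ee^{-p\kappa_ck}\,,\\
\|\delta_{w_0}G\|_{I_k\times J_0}&\le c\,\ee^{-p\kappa_-k}\|w\|_{C^2}\,.
\end{split}
\end{equation}
These bounds are summable in $k$. By factorization and Killing invariance, the operators $S(O)^{\pm1}$ are therefore bounded uniformly over all rectangles $O\subset\R\times J_t$ and all $t$, locally uniformly in $\lambda$. They are entire in $\lambda$ and unitary for real $\lambda$, so Cauchy's estimate gives
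\begin{equation}
\label{slab}
\|S(O)^{\pm1}\|\le1+c\,|\mathrm{Im}\,\lambda|\,.
\end{equation}

Third, let $a_{s-k}\le U<U'\le a_{s-k-1}$ with $k\ge0$. Set $O=(U,U')\times J_s$ and $X=S(P(U',s)\setminus O)$. Then $S(P(U',s))=S(O)X$. Moreover, $X$ is the product of $S((U,U')\times(-1,-b_s))$, which commutes with $\bar T(w_s)$, and $S(P(U,s))$. Hence
\begin{equation}
A(U',s)-A(U,s)=X^{-1}S(O)^{-1}\,[\bar T(w_s),S(O)]\,X\,.
\end{equation}
We have $O\subset\varphi_s(I_k\times J_0)$, and $X$ is a product of at most $s+2$ factors of the type~\eqref{slab}. Using~\eqref{commT} and~\eqref{cells}, we obtain
\begin{equation}
\label{increment}
\|A(U',s)-A(U,s)\|\le c\,\|w\|_{C^2}\,\ee^{-p\kappa_-k+c|\mathrm{Im}\,\lambda|s}\,.
\end{equation}
In particular, the operators $B_k=A(1,k+1)-A(a_1,k+1)\in\fA(R)$ have exponentially decreasing norms if $|\mathrm{Im}\,\lambda|$ is small.

Now take $n=\lfloor s/2\rfloor$, with $s$ so large that $a_{s-n}<U_0$. By~\eqref{cov}, we have the telescoping sum
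\begin{equation}
\label{telescope}
A(U_0,s)=\theta_s\bigl(A(1,0)\bigr)+\sum_{k=0}^{n-1}\theta_{s-k-1}(B_k)+\bigl[A(U_0,s)-A(a_{s-n},s)\bigr]\,.
\end{equation}
Summing~\eqref{increment} over $k\ge n$ shows that the last bracket is exponentially small in norm, again for small $|\mathrm{Im}\,\lambda|$. To the other terms we apply~\eqref{relax}.

For the first term this needs a comment, since by~\eqref{ward} $A(1,0)$ is the sum of an element of $\fA(R)$ and the unbounded operator $\bar T(w_0)$. The latter is affiliated with $\fA(R)$. It satisfies $|\bar T(w_0)|\le c\|w\|_{C^3}H$ by operator monotonicity of the square root, and thus defines a continuous functional on $\cB$. The identity in~\eqref{relax} extends to it by the spectral theorem for real $\lambda$, and then by analyticity for complex $\lambda$.

All times appearing in~\eqref{telescope} are at least $s/2$. After decreasing $\gamma$, it follows that
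\begin{equation}
\label{limit}
\Tr\rho\,A(U_0,s)=\ell_\lambda(w)+\mathcal{O}(\ee^{-\gamma s})\,,\qquad\ell_\lambda(w)=\Tr\rho_\lambda^\infty A(1,0)+\sum_{k=0}^\infty\Tr\rho_\lambda^\infty B_k\,,
\end{equation}
uniformly in a complex neighbourhood of each point of $\R\setminus\cE$.

The limit depends neither on $\rho$ nor on $U_0$. The series defining it is holomorphic in a neighbourhood of the whole real axis, and $|\ell_\lambda(w)|\le c\|w\|_{C^3}$. Translating $w$ within $(0,1)$ only shifts $s$ on the left-hand side of~\eqref{limit}, because the upper end of $P$ in $V$ is immaterial. So $\ell_\lambda$ is a translation invariant distribution, and $\ell_\lambda(w)=C_1(\lambda)\int w$ with $C_1$ real-analytic on $\R$.

At fixed $U_0>0$ we have $r-r_-=\mathcal{O}(\ee^{-\kappa_-v})$. The bracket in~\eqref{Tvv} thus converges exponentially to $(\kappa_c^2-\kappa_-^2)/(48\pi)$. This proves (a), with
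\begin{equation}
C(\lambda)=\frac{\kappa_c^2-\kappa_-^2}{48\pi}+C_1(\lambda)\,.
\end{equation}
For $\lambda=0$ and $\rho=\rho_*$, the left-hand side of~\eqref{limit} is $\omega_0(\bar T(w_s))=0$. Hence $C_1(0)=0$, which proves (b).

\subsection{Equal surface gravities}
\label{sec:equal}

Assume now that $\kappa_-=\kappa_c$. We will compute $C''(0)$ and show that it is not identically zero as a function of $\beta$. Since the convergence in~\eqref{limit} is uniform for complex $\lambda$ near $0$, we may expand in $\lambda$ before taking the limit. We choose $\rho=\rho_*$ and $\int w=1$.

To first order in the coupling, the definition of $S$ gives
\begin{equation}
\cV_\text{int}(k)=\cV(k)+\ii\lambda\iint_{V_2<V_1}k(\xi_1)\,1_PG(\xi_2)\,[\cV(\xi_1),\cV(\xi_2)]+\mathcal{O}(\lambda^2)\,.
\end{equation}
By~\eqref{twopoint}, the expectation value of the commutator is $-4\ii\sin(2\pi h)(U_{12}V_{12})^{-2h}$ for $\xi_2\prec\xi_1$, and it vanishes at spacelike separation. By~\eqref{ward}, the coefficient of $\lambda^2$ in $\omega_0(A(U_0,s))$ is therefore
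\begin{equation}
\label{second}
-4\sin(2\pi h)\iint_{\xi_1,\xi_2\in P,\ \xi_2\prec\xi_1}\delta_{w_s}G(\xi_1)\,G(\xi_2)\,(U_{12}V_{12})^{-2h}\,.
\end{equation}

We apply $\varphi_{-s}$ to both points, after which the images of $P$ exhaust $\R\times(-\infty,-b_1)$ as $s\to\infty$. In the coordinates $(U,v)$, the density $G$ becomes
\begin{equation}
\tfrac12\,\ee^{p\kappa_+v}g_0(\ee^{\kappa_+v}U)\,,\qquad g_0(U)=\left|\frac{f}{\kappa_+U}\right|^p_{v=0}\,.
\end{equation}
The operator $\delta_{w_0}$ becomes $w\partial_v+pw'$. With $\nu=\kappa_c/\kappa_+$ and $z=\ee^{-\kappa_+(v_1-v_2)}$, the kernel $V_{12}^{-2h}$ becomes $\kappa_c^{2h}z^{\nu h}(1-z^\nu)^{-2h}$.

By Killing invariance, the coefficients of $w(v_1)$ and $w'(v_1)$ in the limiting integral do not depend on $v_1$. So the term with $w'$ drops out, and we can evaluate the other one at $v_1=0$. There the integral over $U_2$ gives $\frac12z^hF(zU_1)$, where
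\begin{equation}
F(x)=\int_0^\infty g_0(x-y)\,y^{-2h}\dd y\,.
\end{equation}
With $\sigma=(1+\nu)h$, we arrive at
\begin{align}
\tfrac12C''(0)&=-\kappa_c^{2h}\sin(2\pi h)\,\mathcal{I}(h)\,,\qquad\mathcal{I}(h)=\int_0^1z^{\sigma-1}(1-z^\nu)^{-2h}N(z)\dd z\,,\label{Ih}\\
N(z)&=\int_\R\bigl[p\,g_0(U)+Ug_0'(U)\bigr]F(zU)\dd U\,.
\end{align}

In Appendix~\ref{app:integral} we check that these integrals converge absolutely, which justifies the limit in~\eqref{second}. We show there that $\mathcal{I}$ is analytic on $(0,1/2)$, and that its meromorphic continuation has a pole at a negative value of $h$. It is therefore not identically zero, and its zeros in $(0,1/2)$ are isolated. This proves (c).

\section{Conclusion and outlook}

We have shown that the universal quadratic divergence of the stress tensor at the Cauchy horizon persists in an interacting, non-conformal quantum field theory, for weak and strong coupling alike. The exterior forgets the initial state because of the redshift. The interior then acts on the resulting stationary state through a sum that converges in norm. Analyticity in $\lambda$ carries the divergence from weak coupling to all couplings outside a discrete set. For $\kappa_-=\kappa_c$, the divergence is produced by the interaction alone.

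Our result concerns a test field on a fixed two-dimensional background, with the stress tensor smeared in $v$. We have not determined the exceptional sets, and $\cE$ may well be empty. The restriction $\beta^2<4\pi$ enters both in the bound~\eqref{vertexbound} and in the Young condition $p>1/2$, so larger $\beta$ will need a different construction. Other open questions are the sign of $C$ at strong coupling, the backreaction on the metric, and interacting fields in four dimensions.

\appendix

\section{Resetting the state outside a region}
\label{app:reset}

We construct the map $\Phi$ of~\eqref{reset} by mixing the field with a second copy in the vacuum state. Let $B\subset B'$ be the arcs of the time-zero circle that belong to $(-1,1)^2$ and to $R'$. Choose smooth, real and even functions $\chi,\eta$ with $\chi^2+\eta^2=1$, such that $\chi=1$ on $B$ and $\supp\chi\subset B'$. Choose also smooth real functions $k_0$, supported in $B$ with $\int k_0=\beta$, and $\mu$, supported outside $\bar B$ with $\int\mu=1$.

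Every $k$ with $\int k=n\beta$ can be written uniquely as $k=nk_0+K'$ with $\int\mu K=0$. On $\cH\otimes\cH$ we define
\begin{equation}
W_1(k,l)=W\bigl(nk_0+(\chi K)',\chi l\bigr)\otimes W\bigl((\eta K)',\eta l\bigr)\,.
\end{equation}
Since $\chi\chi'+\eta\eta'=0$, we have $[nk_0+(\chi K)']\chi\tilde l+(\eta K)'\eta\tilde l=k\tilde l$ for every $\tilde l$. So the $W_1$ satisfy the Weyl relations.

On $\cH$ there is the further relation $W(0,2\pi/\beta)=1$, which we have to restore. The unitary $W_1(0,2\pi/\beta)$ commutes with all $W_1(k,l)$. We write it as $\ee^{2\pi\ii\Theta/\beta}$ with $0\le\Theta<\beta$, and set
\begin{equation}
W_2(k,l)=W_1(k,l)\,\ee^{-\ii\Theta\int\mu l}\,.
\end{equation}
These operators satisfy the Weyl relations and $W_2(0,2\pi/\beta)=1$, and they lie in $\fA(R')\mathbin{\bar\otimes}B(\cH)$. If $k$ and $l$ are supported in $B$, then $K$ vanishes outside $B$, and hence $W_2(k,l)=W(k,l)\otimes1$.

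Differentiating $W_2$, we find that its currents act on products of vectors in $D(H^{1/2})$ as
\begin{equation}
\tilde\jmath_\pm(e)=j_\pm(\chi e)\otimes1+1\otimes j_\pm(\eta e)-\tfrac12(\Theta\pm\Xi)\int\mu e\,,\qquad\Xi=\phi'(\chi)\otimes1+1\otimes\phi'(\eta)\,.
\end{equation}
Let $\tilde E$ be the form $E_1^++E_1^-$ of~\eqref{squares}, built from $\tilde\jmath_\pm$. The sequence $\int\mu e_n$ is square summable, and $\Theta$ is bounded. Since $\phi'=j_+-j_-$, the operator $\Xi$ is controlled by the terms with $n=0$ in~\eqref{squares}. For unit vectors $\Psi,\Psi'\in D(H^{1/2})$ we thus obtain
\begin{equation}
\label{newenergy}
\tilde E[\Psi\otimes\Psi']\le c\,\Bigl(1+\sum_\pm\langle\Psi,E_\chi^\pm\Psi\rangle+\sum_\pm\langle\Psi',E_\eta^\pm\Psi'\rangle\Bigr)<\infty\,.
\end{equation}

The energy dominates the particle number of the non-zero modes. A regular representation of the Weyl relations whose number form is densely defined is normal with respect to the Fock representation~\cite[Thm.~5.2.14]{bratteli}, and this applies here by~\eqref{newenergy}. For the zero mode, the generator of $W_2(0,\cdot)$ on constant functions has spectrum in $\beta\mathbb{Z}$, and $W_2(\beta/(2\pi),0)$ shifts this spectrum by $\beta$. The pair is thus a multiple of the standard one on $L^2(\R/\frac{2\pi}{\beta}\mathbb{Z})$, and it commutes with the non-zero modes.

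Consequently there is a normal representation $\Pi$ of $B(\cH)$ with $\Pi(W(k,l))=W_2(k,l)$. This holds first for trigonometric polynomials, and then for smooth $k,l$ by strong continuity. The form of $\Pi(H)$ is $1+\tilde E$. We define
\begin{equation}
\Phi(A)=\iota^*\,\Pi(A)\,\iota\,,\qquad\iota\Psi=\Psi\otimes\vac\,.
\end{equation}
This map is normal, unital and completely positive. It takes values in $\fA(R')$, and it is the identity on $\fA((-1,1)^2)\supset\fA(R)$. The bounds~\eqref{newenergy} and~\eqref{squares} give the inequality in~\eqref{reset}, with $\hat w_*$ a multiple of $\chi^2$.

\section{The second-order integral}
\label{app:integral}

We prove the properties of $\mathcal{I}$ used in Sec.~\ref{sec:equal}. We first show that $\kappa_-=\kappa_c$ implies
\begin{equation}
\label{nu}
1<\nu<2\,.
\end{equation}
The fourth zero of $f$ is $r_0=-(r_-+r_++r_c)$. From $f=-\frac{\Lambda}{3r^2}\prod_i(r-r_i)$ we obtain
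\begin{equation}
\frac{\kappa_-}{\kappa_+}=\frac{(r_--r_0)/r_-^2}{(r_+-r_0)/r_+^2}\cdot\frac{r_c-r_-}{r_c-r_+}>1\,,
\end{equation}
which is the lower bound. Since $1/f=\mathcal{O}(r^{-2})$ at infinity, its residues sum to zero. As $f'(r_0)>0$, this gives $1/\kappa_+<1/\kappa_-+1/\kappa_c$, which is the upper bound.

At $v=0$, the function $|f/U|$ is smooth and positive. It is comparable to $|U|^{-1-\nu}$ as $U\to\pm\infty$, and each derivative gains a factor $|U|^{-1}$. For complex $h$ we thus have, locally uniformly,
\begin{equation}
\label{symbol}
|g_0^{(j)}(U)|\le c\,(1+|U|)^{-1-\nu+\mathrm{Re}\,\sigma-j}\,.
\end{equation}
For $\mathrm{Re}\,h<1/2$, it follows that $g_0$ is integrable, and that $F$ is smooth in $x$ and holomorphic in $h$.

Moreover, $F^{(j)}$ is bounded on $\R$ if $\mathrm{Re}\,h>-j/2$. To see this, split $y^{-2h}$ with a smooth cutoff near $y=0$. The part near $0$ is integrable and is convolved with the bounded function $g_0^{(j)}$. In the other part we integrate by parts $j$ times, which leaves a bounded function convolved with $g_0$. The case $j=0$ shows that the integrals in~\eqref{Ih} converge absolutely, and that $\mathcal{I}$ is holomorphic for $0<\mathrm{Re}\,h<1/2$.

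We now expand $F(zU)$ by Taylor's formula. By~\eqref{symbol}, the $j$-th moment of $|g_0|+|Ug_0'|$ is finite if $\mathrm{Re}\,\sigma<\nu-j$. For $j=1,2$, the condition $\mathrm{Re}\,\sigma>-j$ implies $\mathrm{Re}\,h>-j/2$. Hence
\begin{equation}
\begin{aligned}
N(z)&=N_0+\mathcal{O}(z)&&\text{for }-1<\mathrm{Re}\,\sigma<\nu-1\,,\\
N(z)&=N_0+N_1z+\mathcal{O}(z^2)\quad&&\text{for }-2<\mathrm{Re}\,\sigma<\nu-2\,,
\end{aligned}
\end{equation}
locally uniformly and with holomorphic coefficients. An integration by parts gives
\begin{equation}
N_0=-h\,F(0)\int_\R g_0(U)\dd U\,.
\end{equation}

By~\eqref{nu}, the first strip overlaps both the original domain and the second strip. So $\mathcal{I}$ continues meromorphically to the second strip, where
\begin{equation}
\mathcal{I}(h)=\frac{N_0}{\nu}\,\frac{\Gamma(\sigma/\nu)\,\Gamma(1-2h)}{\Gamma(\sigma/\nu+1-2h)}+\frac{N_1}{\nu}\,\frac{\Gamma((\sigma+1)/\nu)\,\Gamma(1-2h)}{\Gamma((\sigma+1)/\nu+1-2h)}+\text{holomorphic}\,.
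\end{equation}
This strip contains the point $\sigma=-\nu$, that is $h=-\nu/(1+\nu)$. There the second term is regular, because $-1<(\sigma+1)/\nu<0$. In the first term $\Gamma(\sigma/\nu)$ has a pole, while the denominator $\Gamma(-2h)$ is finite. Finally $N_0>0$ at this point, since $h<0$ and $g_0>0$. Hence $\mathcal{I}$ has a pole, as claimed.

\end{document}
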